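# Singular strata in the two-phase problem for harmonic measure: the sharp modulus of continuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** McCurdy bounded the Minkowski content of the singular strata of a two-sided NTA domain when $\log(d\omega^-/d\omega^+)$ is Hölder continuous. We prove these bounds, and rectifiability, when the mean oscillation has a modulus $\theta$ with $\int_0\theta(s)^2\,ds/s<\infty$. For $n\ge4$ this condition is sharp: without it the singular set can have infinite measure and be purely unrectifiable. The upper bounds come from an inequality that needs neither the NTA condition nor absolute continuity, and whose constants are polynomial in the stratification parameter.

## 1. Introduction

Let $\Omega^\pm\subset\mathbb R^n$, $n\ge3$, be complementary unbounded NTA domains, with constant $M$ at all scales and common boundary $\partial\Omega$. Let $u^\pm$ be their Green functions with pole at infinity, extended by zero. Let $\omega^\pm=\Delta u^\pm$, and write $h=d\omega^-/d\omega^+$ when it exists. We abbreviate "homogeneous harmonic polynomial" to *hhp*.

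If $\log h\in \mathrm{VMO}$, the blow-ups of $\partial\Omega$ at $x$ are zero sets of hhps of a single degree $d(x)$ [KT2, B]. The singular set is $\mathrm{Sing}=\{d\ge2\}$.

Let $\mathcal P_l$ be the set of hhps, constants included, that are invariant under translation along some $l$-dimensional subspace. Let $v=u^+-u^-$, with any normalization of $u^\pm$. Let $v_{x,s}$ be $v(x+s\,\cdot)$ normalized to have mean square $1$ on $\partial B_1$. Following [Mc], $v$ is *$(l,\epsilon,s,x)$-symmetric* if $\operatorname{avg}_{B_1}|v_{x,s}-f|^2<\epsilon$ for some $f=b^+P_+-b^-P_-$, normalized in the same way, with $P\in\mathcal P_l$ and $b^\pm>0$. Put
$$\mathcal S^k_{\epsilon,r}=\{x\in\partial\Omega:\ v\text{ is not }(k+1,\epsilon,s,x)\text{-symmetric for any }s\in[r,\tfrac12]\}.$$
This set contains the stratum of [Mc]. Scales $s$ are always positive, also when $r=0$.

### Previous results

To my knowledge, the best results on the size of the singular set are the following.

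- If $\log h\in\mathrm{VMO}$, then $\mathrm{Sing}$ has upper Minkowski dimension at most $n-3$ (Badger, Engelstein and Toro [BET1]). Blow-ups need not be unique, even for continuous $\log h$ [BET3].
- If $\log h\in C^{0,\alpha}$, then blow-ups are unique and $\mathrm{Sing}$ is $(n-3)$-rectifiable ([BET2], building on Engelstein [E]).
- If $\log h\in C^{0,\alpha}$, McCurdy [Mc] proved that $|B_\rho(\mathcal S^k_{\epsilon,r}\cap B_{1/4})|\le C\rho^{n-k}$ for small $r$ and $r\le\rho\le1$. He deduced that $\mathrm{Sing}$ has locally finite $(n-3)$-dimensional upper Minkowski content. The dependence of $C$ on $\epsilon$ comes from compactness and is not explicit.

For arbitrary domains, mutual absolute continuity implies rectifiability of harmonic measure [AMTV], which does not control the singular set. For the related problem of critical sets of elliptic equations, Minkowski bounds are known for Lipschitz [NV2], Hölder [HJ] and Dini [JW] coefficients, under a doubling assumption in the last two cases. Those proofs use quantitative uniqueness of tangent maps.

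### New results

For $B=B_s(x)$ define the total variation
$$\tau(x,s)=\left|\frac{\omega^+}{\omega^+(B)}-\frac{\omega^-}{\omega^-(B)}\right|(B)\in[0,2].$$
If $h$ exists, this is the $\omega^+$-mean of $|h/h_B-1|$ over $B$, where $h_B$ is the mean of $h$. If $\log h$ has modulus of continuity $\theta$, then $\tau(x,s)\le2(1-e^{-2\theta(s)})\le4\theta(s)$. For a nondecreasing function $\theta$ put
$$\Theta(r)=\int_r^1\theta(s)^2\,\frac{ds}s .$$

**Theorem 1.** *Let $\Omega^\pm$ be as above. Suppose $\tau(x,s)\le\theta(s)$ for $x\in\partial\Omega\cap B_{1/4}$ and $s\le1$, with $\theta$ nondecreasing. There is $C=C(n,M)$ such that the following hold for $0\le k\le n-2$, $0<\epsilon\le\frac12$ and $0<r\le1$.*

*(a) With $K=\epsilon^{-C}$, we have $|B_r(\mathcal S^k_{\epsilon,r}\cap B_{1/4})|\le Ke^{K\Theta(r)}r^{n-k}$.*

*(b) If $\theta(s)=\Gamma s^\alpha$, the same volume is at most $((1+\Gamma)/\epsilon)^{C(n,M,\alpha)}r^{n-k}$.*

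*(c) If $\theta(0+)=0$, then $|B_r(\mathrm{Sing}\cap B_{1/4})|\le Ce^{C\Theta(r)}r^3$.*

*(d) If $\Theta(0)<\infty$, then $\mathcal S^k_{\epsilon,0}\cap B_{1/4}$ is $k$-rectifiable and $\mathrm{Sing}\cap B_{1/4}$ is $(n-3)$-rectifiable. Both have finite upper Minkowski content in these dimensions.*

Since $\mathcal S^k_{\epsilon,r}\subset\mathcal S^k_{\epsilon,\rho}$ for $r\le\rho$, part (a) gives McCurdy's estimate whenever $\Theta(0)<\infty$. Part (b) improves his theorem under his own hypothesis. The next theorem shows that (c) is optimal up to the constants.

**Theorem 2.** *Let $n\ge4$. Let $\theta:(0,\infty)\to(0,1]$ be nondecreasing, with $\theta(0+)=0$ and $s^\alpha=O(\theta(s))$ as $s\to0$ for every $\alpha>0$. There are complementary unbounded NTA domains in $\mathbb R^n$, with mutually absolutely continuous harmonic measures, and constants $C,c>0$ such that*
$$|\log h(x)-\log h(y)|\le C\theta(|x-y|)\quad\text{on }\partial\Omega,$$
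$$|B_r(\mathrm{Sing}\cap B_{1/4})|\ge c\,e^{c\Theta(r)}r^3\quad\text{for }0<r\le1.$$
*If $\Theta(0)=\infty$, then $\mathcal H^{n-3}(\mathrm{Sing}\cap B_{1/4})=\infty$ and $\mathrm{Sing}$ is purely $(n-3)$-unrectifiable.*

For example, when $n\ge4$ the modulus $(\log(e/s))^{-a}$ forces finite measure, or rectifiability, of the singular set exactly when $a>\frac12$.

Theorem 1 comes from a general inequality. A *pair* in an open set $\mathcal U\subset\mathbb R^n$, $n\ge2$, consists of continuous subharmonic functions $u^\pm\ge0$ with $u^+u^-\equiv0$. The Green functions of any two disjoint Wiener regular domains form a pair away from their poles. Put $\omega^\pm=\Delta u^\pm$ and $\Sigma=\operatorname{supp}\omega^+\cap\operatorname{supp}\omega^-$. Both functions vanish on $\Sigma$. For $x\in\Sigma$ define $\tau$ as above, and
$$w_{x,s}(\xi)=s^{n-2}\left(\frac{u^+(x+s\xi)}{\omega^+(B_s(x))}-\frac{u^-(x+s\xi)}{\omega^-(B_s(x))}\right).$$
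Then $|\Delta w_{x,s}|(B_1)=\tau(x,s)$. Write $\|f\|=\int_{B_{1/2}}|f|$, and set
$$a_l(x,s)=\inf_{P\in\mathcal P_l}\|w_{x,s}-P\|,\qquad \mathcal T^k_\eta(r,R)=\{x:\ a_{k+1}(x,s)\ge\eta\text{ for all }s\in[r,R]\}.$$
Let $\mathcal D(\Lambda,R)$ be the set of $x\in\Sigma$ such that $\overline{B_{2R}(x)}\subset\mathcal U$ and $\omega^\pm(B_{2s}(x))\le\Lambda\omega^\pm(B_s(x))$ for all $s\le R$.

**Theorem 3.** *Consider any pair, and let $0\le k\le n-1$.*

*(a) Let $0<\eta\le\frac12$ and $0<r\le R$. Every $r$-separated set $E\subset\mathcal D(\Lambda,R)\cap\mathcal T^k_\eta(r,R)$ contained in a ball of radius $R$ satisfies*
$$\sum_{x\in E}\exp\left(-K\int_r^R\tau(x,s)^2\frac{ds}s\right)\le K\left(\frac Rr\right)^k,\qquad K=\eta^{-C(n,\Lambda)}.$$

*(b) The set of $x\in\bigcup_{\Lambda,R}\mathcal D(\Lambda,R)$ with $\int_0\tau(x,s)^2\,ds/s<\infty$ and $\liminf_{s\to0}a_{k+1}(x,s)>0$ is $k$-rectifiable.*

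Lemma 3.3 below defines $d(x)$, and hence $\mathrm{Sing}$, at doubling points where $\tau(x,s)\to0$. For continuous $h$, doubling is automatic away from the points of infinite vanishing order.

**Theorem 4.** *Consider any pair with $\omega^-=h\omega^+$, where $h$ is positive and continuous on $\operatorname{supp}\omega^+$. Let $Z$ be the set of $x\in\Sigma$ with $\omega^+(B_s(x))=O(s^N)$ for every $N$. Then $Z$ is relatively closed, $\omega^\pm(Z)=0$, and each compact $A\subset\Sigma\setminus Z$ lies in some $\mathcal D(\Lambda,R)$.*

*If $\log h$ has a modulus of continuity with $\Theta(0)<\infty$, then $A\cap\mathrm{Sing}$ is $(n-2)$-rectifiable, and for $r\le1$*
$$|B_r(A)|\le C_Ar,\qquad |B_r(A\cap\mathrm{Sing})|\le C_Ar^2.$$

The pair $(x_1x_2)_\pm$ shows that the exponent $2$ is optimal here. I do not know whether $Z$ can be nonempty.

### Method and quoted results

We replace Almgren's frequency by the Rayleigh quotient of the dilation operator. As in the power method of linear algebra, this quotient increases from one scale to the next. Since hhps are its critical points, the error is quadratic in $\tau$. A cone-splitting estimate with linear error then controls the Jones numbers of the strata. No uniqueness of blow-ups is needed.

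Quantitative stratification is due to Cheeger and Naber; see [CNV]. The use of a discrete Reifenberg theorem and the dichotomy in Section 5 follow Naber and Valtorta [NV1]. Section 4 is related to the polynomial cone splitting in [NV2].

For $1\le k<n$ let
$$\beta_\mu(y,\rho)^2=\rho^{-k-2}\inf_L\int_{B_\rho(y)}\operatorname{dist}(x,L)^2\,d\mu(x),$$
where $L$ ranges over affine $k$-planes. We use two theorems.

**(R)** ([NV1, Theorem 3.4], in the form of [Mi, Theorem 1.1].) Let $B_{t_i}(x_i)\subset B_2$ be disjoint and let $\mu=\sum t_i^k\delta_{x_i}$. If $\int_{B_t(z)}\int_0^t\beta_\mu(y,\rho)^2\frac{d\rho}\rho\,d\mu(y)\le At^k$ for every $B_t(z)\subset B_2$, then $\mu(B_1)\le C_n\max(1,A^{1/2})$.

**(AT)** ([AT].) Let $A$ be a Borel set with $\mathcal H^k(A)<\infty$ and let $\mu=\mathcal H^k|_A$. If $\int_0^1\beta_\mu(y,\rho)^2\frac{d\rho}\rho<\infty$ for $\mu$-a.e. $y$, then $A$ is $k$-rectifiable.

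We also use the standard NTA theory of [JK, KT1]: doubling of harmonic measure, boundary Hölder continuity, the Carleson estimate, and the boundary Harnack principle with Hölder continuity of quotients.

## 2. Rescalings

In Sections 2–5 we scale so that $R=1$, and write $\mathcal D=\mathcal D(\Lambda,1)$. All scales $s$ are at most $1$. The constants $C,c>0$ depend only on $n$ and $\Lambda$, and $C_n$ depends only on $n$.

**Lemma 2.1.** *For $x\in\mathcal D$ and $w=w_{x,s}$,*
$$\sup_{B_1}|w|+\int_{B_{1/2}}|\nabla w|^2\le C,\qquad\int_{B_{1/4}}w_\pm\ge c.$$

*Proof.* Center all balls at $x$, and let $U^\pm(s)$ be the mean of $u^\pm$ on $\partial B_s$. Jensen's formula
$$U^\pm(s)=c_n\int_0^s\omega^\pm(B_t)\,t^{1-n}\,dt\tag{2.1}$$
gives $0<U^\pm(2s)\le\Lambda U^\pm(s)$. We show that this doubling property alone implies
$$\sup_{B_s}u^\pm\approx\operatorname{avg}_{B_s}u^\pm\approx U^\pm(s)\approx s^{2-n}\omega^\pm(B_s).\tag{2.2}$$

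The first two comparisons follow from subharmonicity and doubling. They imply $|\{u^-> 0\}\cap B_s|\ge c|B_s|$. In $B_{2s}$ write $u^+=H-G$, where $H\ge0$ is harmonic and $G$ is the Green potential of $\omega^+$. On $\{u^->0\}\cap B_s$ we have $G=H\ge cU^+(2s)$ by Harnack's inequality. Hence
$$cs^nU^+(2s)\le\int_{B_{2s}}G\le Cs^2\omega^+(B_{2s}).$$
The reverse comparison follows from (2.1) and doubling, and $u^-$ is treated in the same way. The lemma follows from (2.2) and Caccioppoli's inequality. ∎

An hhp $P$ of degree $d$ satisfies $\int_{B_{1/4}}|P|=2^{-n-d}\|P\|$. So there are $c_0\in(0,\frac12)$ and $D$, depending only on $n$ and $\Lambda$, such that for every hhp $P$
$$\|w_{x,s}-P\|\le c_0\quad\Longrightarrow\quad1\le\deg P\le D\ \text{ and }\ \|P_\pm\|\approx1.\tag{2.3}$$
In particular, the infimum $a_l$ is attained when it is less than $c_0$. We freely use the equivalence of norms on polynomials of degree at most $D$. Define the *excess*
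$$e(x,s)=a_0(x,s)+\tau(x,s).$$
Both $e$ and $a_l$ are at most $C$.

**Lemma 2.2.** *Let $x,y\in\mathcal D$, $z=(x-y)/s$ and $\lambda>0$, with $2|z|+\lambda\le1$. There is $\kappa\in[\lambda^{n-2},C\lambda^{-C}]$ such that*
$$\tau(x,\lambda s)+\sup_{B_1}|w_{x,\lambda s}-\kappa w_{y,s}(z+\lambda\,\cdot)|\le C\lambda^{-C}\tau(y,s).\tag{2.4}$$
*If $P$ is an hhp invariant along a subspace $V$, then*
$$\|w_{x,\lambda s}-\kappa P(z+\lambda\,\cdot)\|\le C\lambda^{-C}\big(\tau(y,s)+\|w_{y,s}-P\|\big),\tag{2.5}$$
$$e(x,\lambda s)\le C\lambda^{-C}\big(\tau(y,s)+\|w_{y,s}-P\|+\operatorname{dist}(z,V)\big).\tag{2.6}$$
*In particular,*
$$e(x,\lambda s)\le C\lambda^{-C}\big(e(y,s)+|z|\big).\tag{2.7}$$

*Proof.* Let $p^\pm=\omega^\pm(B_{\lambda s}(x))/\omega^\pm(B_s(y))$. Since $B_{\lambda s}(x)\subset B_s(y)\subset B_{2s}(x)$, we have $c\lambda^C\le p^\pm\le1$ and $|p^+-p^-|\le\tau(y,s)$. The triangle inequality gives $\tau(x,\lambda s)\le2\tau(y,s)/p^-$. Also
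$$(w_{x,\lambda s})_\pm=\frac{\lambda^{n-2}}{p^\pm}\,(w_{y,s})_\pm(z+\lambda\,\cdot).$$
This proves (2.4) with $\kappa=\lambda^{n-2}/p^-$. Then (2.5) follows because $z+\lambda B_{1/2}\subset B_{1/2}$.

Estimate (2.6) is trivial unless (2.3) applies to $P$. In that case it follows from (2.5) and $P(z+\lambda\xi)=P(\lambda\xi)+O(\operatorname{dist}(z,V))$. Taking $V=\{0\}$ gives (2.7). ∎

## 3. Monotonicity with a quadratic error

Fix $x\in\mathcal D$. Put $s_j=2^{-j}$, and write $w_j,\tau_j,e_j$ for the quantities at $(x,s_j)$. Let $\mathrm{sp}=\{2^{-d}:d=0,1,2,\dots\}$.

**Lemma 3.1.** *There are numbers $\varrho_j\in[c,1]$ and $\sigma_j\ge0$, and a constant $C_1=C_1(n,\Lambda)\ge1$, such that*
$$\varrho_{j+1}\ge\varrho_j+\tfrac12\sigma_j^2-C_1\tau_j^2,\tag{3.1}$$
$$\sigma_j^2\ge c\operatorname{dist}(\varrho_j,\mathrm{sp}),\tag{3.2}$$
$$e_j\le C(\sigma_j+\tau_j).\tag{3.3}$$
*More precisely, $w_j$ is within $C(\sigma_j+\tau_j)$ of an hhp of degree $d$, where $2^{-d}$ is a point of $\mathrm{sp}$ nearest to $\varrho_j$.*

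*Proof.* If $\tau_j$ is below a small constant, let $H_j$ be the harmonic function in $B_1$ with boundary values $w_j$. Then $w_j-H_j$ is the Green potential of a signed measure of total variation $\tau_j$. Otherwise let $H_j(\xi)=\xi_1$. In both cases Lemma 2.1 gives
$$|H_j|\le C,\qquad\int_{B_{1/4}}|H_j|\ge c,\qquad\int_{B_1}|w_j-H_j|\le C\tau_j.\tag{3.4}$$

Work in the Hilbert space of harmonic functions in $L^2(B_{1/2})$, with norm $|\cdot|_2$. It is the orthogonal sum of the spaces of hhps of each degree. So $Tf=f(\cdot/2)$ is self-adjoint, with eigenvalue $2^{-d}$ in degree $d$. For a unit vector $g$ put
$$\varrho(g)=\langle Tg,g\rangle,\qquad\sigma(g)=|Tg-\varrho(g)g|_2=\min_{t\in\mathbb R}|Tg-tg|_2 .$$
Let $g_j=H_j/|H_j|_2$, $\varrho_j=\varrho(g_j)$, $\sigma_j=\sigma(g_j)$ and $g_j'=Tg_j/|Tg_j|_2$. By (3.4), $\varrho_j\ge|Tg_j|_2^2\ge c$.

By (2.4) and (3.4), $\int_{B_1}|H_{j+1}-\kappa TH_j|\le C\tau_j$ for some $\kappa>0$. Interior estimates show that $f=g_{j+1}-g_j'$ satisfies $|f|_2\le C\tau_j$.

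Let $m_i=\langle T^ig_j,g_j\rangle$. By Cauchy–Schwarz,
$$\varrho(g_j')=\frac{m_3}{m_2}\ge\frac{m_2}{m_1}=\varrho_j+\frac{\sigma_j^2}{\varrho_j}\ge\varrho_j+\sigma_j^2 .$$
Also $\sigma(g_j')\le|T(T-\varrho_j)g_j|_2/|Tg_j|_2\le C\sigma_j$. With $S=T-\varrho(g_j')$, we get
$$\varrho_{j+1}-\varrho(g_j')=\langle Sg_{j+1},g_{j+1}\rangle=2\langle Sg_j',f\rangle+\langle Sf,f\rangle\ge-C\sigma_j\tau_j-C\tau_j^2 .$$
Young's inequality gives (3.1).

Suppose $2^{-d-1}\le\varrho_j\le2^{-d}$. The operator $(T-2^{-d})(T-2^{-d-1})$ is nonnegative. Testing it on $g_j$ gives Temple's inequality $\sigma_j^2\ge(2^{-d}-\varrho_j)(\varrho_j-2^{-d-1})$. Since $\varrho_j\ge c$, this proves (3.2).

Finally, all eigenvalues other than a nearest one lie at distance at least $c$ from $\varrho_j$. So $g_j$ is within $C\sigma_j$ of that eigenspace. Together with (3.4), this proves the remaining assertions. ∎

**Lemma 3.2.** *Let $0<\delta\le\frac12$ and $J\ge0$. The set $\{0,\dots,J\}$ can be partitioned into at most*
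$$C\Big(1+\delta^{-2}\int_{s_J}^1\tau(x,s)^2\frac{ds}s\Big)$$
*intervals $I$, each of which satisfies $\sum_{j\in I}e_j^2\le\delta^2$ or $\#I\le C\log(1/\delta)$.*

*Proof.* By (2.4), $\sum_{j=1}^J\tau_j^2\le C\int_{s_J}^1\tau^2\,ds/s$. Let $\gamma=c\delta^2$ with $c$ small. Make $\{0\}$ a singleton, and go through the other indices in order. Close the current interval just before $C_1\sum\tau_j^2$ would exceed $\gamma$, and make the offending index a singleton. The number of intervals produced satisfies the required bound. It remains to split an interval $I$ with $C_1\sum_I\tau_j^2\le\gamma$ into at most $C$ intervals of the required kinds.

For $j\in I$ put $t_j=\varrho_j+C_1\sum_{i\in I,\,i<j}\tau_i^2$. Then $|t_j-\varrho_j|\le\gamma$, and $t_{j+1}-t_j\ge\sigma_j^2/2$ within $I$. Cut $I$ where the nondecreasing sequence $t_j$ passes a point $2^{-d}\pm2\gamma$ or the midpoint of two consecutive eigenvalues. Since $\varrho_j$ is bounded below, there are at most $C$ pieces.

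On a piece where $|t_j-2^{-d}|\le2\gamma$, make the last index a singleton. On the rest, $\sum\sigma_j^2\le8\gamma$. So $\sum e_j^2\le C\gamma\le\delta^2$ by (3.3).

On any other piece, $\operatorname{dist}(t_j,\mathrm{sp})\in[2\gamma,1]$, and (3.2) gives $t_{j+1}-t_j\ge c\operatorname{dist}(t_j,\mathrm{sp})$. This distance therefore increases geometrically throughout the piece, or decreases geometrically throughout it. So the piece has at most $C\log(1/\gamma)$ elements. ∎

**Lemma 3.3.** *Suppose $\tau(x,s)\to0$ as $s\to0$. There is an integer $d(x)\in[1,D]$ such that the distance from $w_{x,s}$ to the hhps of degree $d(x)$ tends to $0$.*

*There are also $\tau_0,\eta_0\in(0,c_0)$, depending only on $n$ and $\Lambda$, with the following property. If $d(x)\ge2$ and $\tau(x,s)\le\tau_0$ for all $s\le1$, then $x\in\mathcal T^{n-2}_{\eta_0}(0,1)$.*

*Proof.* By (3.1) and (3.2), $\varrho_{j+1}\ge\phi(\varrho_j)-C_1\tau_j^2$, where $\phi(t)=t+c\operatorname{dist}(t,\mathrm{sp})$ and $c\le1$. The function $\phi$ is nondecreasing. Hence
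$$\varrho_j\ge t\ \text{ and }\ C_1\sup_{i\ge j}\tau_i^2\le c\operatorname{dist}(t,\mathrm{sp})\quad\Longrightarrow\quad\varrho_i\ge t\ \text{ for all }i\ge j.\tag{3.5}$$
So no $t\notin\mathrm{sp}$ lies strictly between $\liminf\varrho_j$ and $\limsup\varrho_j$, and $\varrho_j$ converges. Then $\sigma_j\to0$ by (3.1), and the limit of $\varrho_j$ is some $2^{-d(x)}$ by (3.2). Lemma 3.1 gives the first assertion at dyadic scales, and (2.5) extends it to all scales. The bounds on $d(x)$ come from (2.3).

Suppose $a_{n-1}(x,s)<\eta_0$, and rescale so that $s=1$. The minimizing polynomial $P$ is linear by (2.3). Moreover $\|H_0-P\|\le\eta_0+C\tau_0$, and $H_0-P$ is bounded. For small $\eta_0$ and $\tau_0$, the number $\varrho_0$ is therefore close to $\frac12$. Now (3.5) with $t=\frac13$ gives $d(x)=1$. ∎

In NTA domains the blow-ups of the boundary are the zero sets of the limits of $w_{x,s}$ [KT2]. So $d(x)$ is the degree used in the introduction.

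## 4. Cone splitting

**Lemma 4.1.** *Let $P$ be an hhp of degree at most $D$, and let $V$ be an $l$-dimensional subspace. If $\|\partial_\nu P\|\le b$ for all unit vectors $\nu\in V$, then $P$ is within $Cb$ of $\mathcal P_l$.*

*Proof.* Rotate $V$ to a coordinate subspace. Every monomial of $P$ involving a variable of $V$ has coefficient $O(b)$. Deleting these monomials leaves a $V$-invariant polynomial $P_0$ with $\|\Delta P_0\|\le Cb$. In the finite-dimensional space of $V$-invariant homogeneous polynomials of that degree, $P_0$ is thus within $Cb$ of the kernel of $\Delta$. ∎

**Lemma 4.2.** *Let $y\in\mathcal D$, $s\le1$ and $1\le l\le n$. There is an affine $(l-1)$-plane $L\ni y$ such that, for all $x\in\mathcal D$ with $|x-y|\le s/4$,*
$$a_l(y,s)\operatorname{dist}(x,L)\le Cs\,\big(e(x,s)+e(y,s)\big).$$

*Proof.* If $e(y,s)\ge c_0$, any plane through $y$ works. Otherwise let $P$, of degree $d$, attain $a_0(y,s)$. Let $b_1^2\le\dots\le b_n^2$ be the eigenvalues of the quadratic form $z\mapsto|\partial_zP|_2^2$. Let $W$ be the span of the first $l-1$ eigenvectors, and put $L=y+W$. By Lemma 4.1 and the choice of $W$,
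$$a_l(y,s)\le e(y,s)+Cb_l,\qquad b_l\operatorname{dist}(z,W)\le|\partial_zP|_2 .$$
So it suffices to prove $\|\partial_zP\|\le C\varepsilon$, where $z=(x-y)/s$ and $\varepsilon=e(x,s)+e(y,s)$. We may assume $\varepsilon$ is small.

By (2.5), $w_{x,s/2}$ is within $C\varepsilon$ of $\kappa P(z+\cdot/2)$, with $\kappa\approx1$. By (2.7), applied with both centers equal to $x$, it is also within $C\varepsilon$ of an hhp, of some degree $d'\le D$. Hence
$$P(\xi)=Q(\xi-z)+f(\xi),$$
where $Q$ is homogeneous of degree $d'$ and $f$ is a polynomial of degree at most $D$ with coefficients $O(\varepsilon)$.

The operator $(\xi-z)\cdot\nabla-d'$ annihilates $Q(\xi-z)$. Applying it shows that $(d-d')P-\partial_zP$ has coefficients $O(\varepsilon)$. Its part of degree $d-1$ is $-\partial_zP$. ∎

Until the end of Section 5 we assume $\eta\le\eta_1(n,\Lambda)$, with $\eta_1$ small. This loses nothing, because $\mathcal T^k_\eta$ grows as $\eta$ decreases.

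**Lemma 4.3.** *For each $m\ge1$ there is $m'=m'(m,n,\Lambda)\ge4$ with the following property. Let $x,y\in\mathcal D$ with $|x-y|\le s/4$. If*
$$x\in\mathcal T^k_\eta(\eta^{m'}s,s)\qquad\text{and}\qquad a_k(y,s)+\tau(y,s)\le\eta^{m'},$$
*then $e(x,s/2)\le\eta^m$.*

*Proof.* Let $Q$, of degree $d$, attain $a_k(y,s)$. It is invariant along a $k$-dimensional subspace $V$. Put $z=(x-y)/s$. If $\operatorname{dist}(z,V)\le\eta^{m+1}$, the conclusion follows from (2.6), provided $m'\ge m+1$. We assume the opposite inequality and derive a contradiction.

Expand $Q(z+\xi)=\sum_{i=0}^dQ_i(\xi)$, where $Q_i$ is a $V$-invariant hhp of degree $i$. Euler's identity for $Q$ gives
$$\partial_zQ_i=(d-i+1)Q_{i-1},\qquad Q_{-1}=0 .$$
Consider $\lambda=\eta^{m+1+4q}$ for $q=0,\dots,\binom{D+1}2$. The ratio of two given nonzero terms $\lambda^i\|Q_i\|$ lies in $(\eta^2,\eta^{-2})$ for at most one $q$. So for some such $\lambda$ and some $i$,
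$$\lambda^l\|Q_l\|\le\eta^2\lambda^i\|Q_i\|\qquad\text{for all }l\ne i .$$
Since $\operatorname{dist}(z,V)\ge\lambda$, every unit vector $\nu\in V+\mathbb Rz$ satisfies
$$\|\partial_\nu Q_i\|\le D\|Q_{i-1}\|/\lambda\le D\eta^2\|Q_i\|.$$
By Lemma 4.1, the function $f=Q(z+\lambda\,\cdot)=\sum_l\lambda^lQ_l$ is within $C\eta^2\|f\|$ of $\mathcal P_{k+1}$.

Choose $m'$ so large that, for all the values of $\lambda$ considered, $\eta^{m'}\le\lambda$ and (2.5) gives $\|w_{x,\lambda s}-\kappa f\|\le\eta^2$. Then $\|\kappa f\|\le C$, and so $a_{k+1}(x,\lambda s)\le C\eta^2<\eta$. This contradicts the hypothesis on $x$. ∎

## 5. Proof of Theorem 3

Write $e_j(x)=e(x,s_j)$.

**Lemma 5.1.** *Let $F\subset\mathcal D$ be finite, with $\operatorname{diam}F\le s_i$. Suppose each $x\in F$ has an index $j(x)\ge i$, and that the balls $B_{t_x}(x)$, with $t_x=s_{j(x)}$, are disjoint. Suppose also that*
$$a_{k+1}(x,s_j)\ge\eta\ \text{ for }i\le j<j(x),\qquad\sum_{i\le j<j(x)}e_j(x)^2\le\eta^4 .$$
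*Then $\sum_{x\in F}t_x^k\le C_ns_i^k$.*

*Proof.* First let $k=0$. Suppose $x,y\in F$ and $0<|x-y|\le s_i/4$. Choose $j\ge i$ with $s_j/8<|x-y|\le s_j/4$. Disjointness gives $j<j(x)$ and $j<j(y)$. Lemma 4.2 with $l=1$ then gives $\eta/8\le C\eta^2$, which is false. Hence $\#F\le C_n$.

Now let $k\ge1$. Put
$$\mu=\sum_{x\in F}t_x^k\delta_x,\qquad\mu_t=\sum_{t_x\le t}t_x^k\delta_x,\qquad\mathfrak M=\sup_{z,\ t\le s_i}t^{-k}\mu_t(B_t(z))<\infty .$$
For $\rho\le s_i/8$ choose $j$ with $s_j/16<\rho\le s_j/8$. Put $\hat e(x,\rho)=e_j(x)$ if $j<j(x)$, and $\hat e(x,\rho)=0$ otherwise. Then $\int_0^{s_i/8}\hat e(x,\rho)^2\,d\rho/\rho\le\eta^4$.

Let $y\in F$. If $F\cap B_\rho(y)=\{y\}$, then $\beta_\mu(y,\rho)=0$. Otherwise every $x\in F\cap B_\rho(y)$, including $y$, has $t_x<2\rho$, and hence $j<j(x)$. Apply Lemma 4.2 with $l=k+1$ at the point of $F\cap B_\rho(y)$ that minimizes $e_j$. This gives
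$$\beta_\mu(y,\rho)^2\le C\eta^{-2}\rho^{-k}\int_{B_\rho(y)}\hat e(x,\rho)^2\,d\mu_{2\rho}(x).$$
By Fubini's theorem, for $t\le s_i/8$,
$$\int_{B_t(z)}\int_0^t\beta_\mu^2\,\frac{d\rho}\rho\,d\mu\le C\eta^{-2}\int_{B_{2t}(z)}\int_0^t\hat e(x,\rho)^2\,\frac{\mu_{2\rho}(B_\rho(x))}{\rho^k}\,\frac{d\rho}\rho\,d\mu_{2t}(x)\le C\eta^2\mathfrak M^2t^k .$$

For $t\le s_i/16$, apply (R), rescaled, to $\mu_t|_{B_t(z)}$. We obtain $t^{-k}\mu_t(B_t(z))\le C_n+C\eta\mathfrak M$. This bound extends to $t\le s_i$ by covering, since at most $C_n$ points have $t_x>s_i/16$. Thus $\mathfrak M\le C_n+C\eta\mathfrak M$, and so $\mathfrak M\le2C_n$. ∎

### Proof of part (a)

We choose the parameters in the following order.

- Take large integers $q=q(n)$ and $m=m(n,\Lambda)$, specified below.
- Take $m'$ from Lemma 4.3, and put $\delta=\eta^{2m'+2}$.
- Take an integer $N\ge q$ that exceeds the length bound in Lemma 3.2 and satisfies $2^{-N}\le\delta$. We may take $N\le C\log(1/\eta)$.

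Let $J$ be the largest integer with $s_J\ge r$. For each $x\in E$ fix a partition of $\{0,\dots,J\}$ from Lemma 3.2. Let $\ell(x,j)\ge1$ be the number of its intervals that meet $[j,J]$.

Let $\mathcal N_\ell$ be the maximum of $(r/s_j)^k\#F$ over all $0\le j\le J$ and $F\subset E$ such that
$$\operatorname{diam}F\le s_j/4,\qquad\ell(x,j)\le\ell\ \text{ for all }x\in F .$$
It is finite, and $\mathcal N_0=0$. We claim that
$$\mathcal N_\ell\le C_n2^{nN}(1+\mathcal N_{\ell-1}).\tag{5.1}$$

**Step 1: stopping scales.** Let $F$ and $j_0$ attain $\mathcal N_\ell$. For $x\in F$ let $j(x)$ be the largest $j\in[j_0+1,J+1]$ such that
$$\sum_{j_0<i<j}e_i(x)^2\le\eta^4.$$
Select disjoint balls $B_{s_{j(x)}}(x)$, $x\in F_0\subset F$, greedily in order of decreasing radius. The sets $F_x=F\cap B_{2s_{j(x)}}(x)$, $x\in F_0$, cover $F$. By Lemma 5.1, $\sum_{x\in F_0}s_{j(x)}^k\le C_ns_{j_0}^k$.

It therefore suffices to prove, for $x\in F_0$ and $j=j(x)$, that
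$$(r/s_j)^k\#F_x\le C_n2^{-q}\mathcal N_\ell+C_n2^{nN}(1+\mathcal N_{\ell-1}).\tag{5.2}$$
Indeed, we then sum over $F_0$ and choose $q=q(n)$ so that the first term is absorbed. This gives (5.1).

**Step 2: reduction to points of small excess.** If $j+N>J$, then (5.2) follows from $r$-separation. Assume $j+N\le J$.

The points $y\in F_x$ with $\ell(y,j+N)\le\ell-1$ can be divided into $C_n2^{nN}$ sets of diameter at most $s_{j+N}/4$. They contribute at most $C_n2^{nN}\mathcal N_{\ell-1}$ to (5.2).

Let $F_x'$ be the set of the remaining points. For $y\in F_x'$ we have $\ell(y,j_0)=\ell(y,j+N)$. So $[j_0,j+N]$ lies in a single interval of the partition of $y$. That interval has more than $N$ elements, and hence
$$\sum_{i=j_0}^{j+N}e_i(y)^2\le\delta^2\qquad(y\in F_x').\tag{5.3}$$

We will show that $F_x'$ is empty if $k=0$, and lies within $s_{j+q}$ of a $(k-1)$-plane if $k\ge1$. In the latter case it can be divided into $C_n2^{q(k-1)}$ sets of diameter at most $s_{j+q}/4$. Each has at most $\mathcal N_\ell(s_{j+q}/r)^k$ points, and (5.2) follows.

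**Step 3: the dichotomy.** Let $y\in F_x'$. Choose $p$ with $2^{-p}\le\eta^3<2^{1-p}$, and put $i_*=\max(j_0,j-p)$ and $s=s_{i_*}$. Then
$$s_j<s\le2\eta^{-3}s_j,\qquad\operatorname{diam}F_x\le s/4 .$$

Suppose first that $a_k(y,s)\ge\delta^{1/2}$. By (5.3), this forces $k\ge1$. Lemma 4.2 with $l=k$ and (5.3) place $F_x'$ within
$$C\delta^{1/2}s\le C\eta^2s_j\le s_{j+q}$$
of a $(k-1)$-plane, as required.

Suppose instead that $a_k(y,s)<\delta^{1/2}$. Then $a_k(y,s)+\tau(y,s)\le\eta^{m'}$. Also $\eta^{m'}s\ge s_{j+N}\ge r$. So Lemma 4.3 gives $e_{i_*+1}(x)\le\eta^m$. By (2.7) with both centers equal to $x$,
$$\sum_{i_*<i\le j}e_i(x)^2\le Cp\,2^{Cp}\eta^{2m}\le\eta^5,$$
provided $m=m(n,\Lambda)$ is large.

If $j_0<i\le i_*$, then $i\le j-p$, and (2.7) gives $e_i(x)\le C(e_{i-1}(y)+s_j/s_i)$. Thus
$$\sum_{j_0<i\le i_*}e_i(x)^2\le C(\delta^2+4^{-p})\le C\eta^6 .$$
Together these give $\sum_{j_0<i\le j}e_i(x)^2\le\eta^4$. Since $j\le J$, this contradicts the maximality of $j=j(x)$. So this case does not occur, and (5.1) is proved.

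**Step 4: summation.** By (5.1), $\mathcal N_\ell\le K_1^\ell$ with $K_1=\eta^{-C}$. Dividing $E$ into $C_n$ sets of diameter at most $\frac14$, we get
$$\#\{x\in E:\ell(x,0)=\ell\}\le C_nK_1^\ell r^{-k}.$$
Hence $\sum_{x\in E}(2K_1)^{-\ell(x,0)}\le C_nr^{-k}$. By Lemma 3.2, $\ell(x,0)\le C\big(1+\delta^{-2}\int_r^1\tau(x,s)^2\,ds/s\big)$. Since $\delta$ is a fixed power of $\eta$, part (a) follows. ∎

### Proof of part (b)

The set in question is a countable union of Borel sets of the form
$$A=\Big\{x\in\mathcal D(\Lambda,R)\cap\mathcal T^k_\eta(0,R)\cap B_R(x_0):\ \int_0^R\tau(x,s)^2\frac{ds}s\le1\Big\}.$$
Scale so that $R=1$, and allow constants to depend on $\eta$. If $k=0$, then $A$ is finite by part (a). Otherwise part (a), applied at every scale $t\le1$, shows that $\mu=\mathcal H^k|_A$ satisfies $\mu(B_t(z))\le Ct^k$. Summing (3.1) and using (3.3) gives $\sum_je_j(x)^2\le C$ on $A$.

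Let $s_j/16<\rho\le s_j/8$. Apply Lemma 4.2 at a point of $A\cap B_\rho(y)$ where $e_j^2$ is at most its $\mu$-average over $B_\rho(y)$. This gives $\beta_\mu(y,\rho)^2\le C\rho^{-k}\int_{B_\rho(y)}e_j^2\,d\mu$. Hence
$$\int\!\!\int_0^{1/8}\beta_\mu(y,\rho)^2\,\frac{d\rho}\rho\,d\mu(y)\le C\int\sum_je_j^2\,d\mu<\infty,$$
and (AT) applies. ∎

## 6. Proofs of Theorems 1 and 4

Let $A\subset\mathcal D(\Lambda,R)\cap\mathcal T^k_\eta(r,R)$ lie in a unit ball, with $r\le R\le1$, and suppose $\tau\le\theta$ on $A$. Cover $A$ by $C_nR^{-n}$ balls of radius $R$, and apply Theorem 3(a) to maximal $r$-separated subsets. This gives
$$|B_r(A)|\le C_nK\Big(\frac rR\Big)^{n-k}\exp\Big(K\int_r^R\theta(s)^2\frac{ds}s\Big).\tag{6.1}$$

### Proof of Theorem 1

Harmonic measure is doubling, so $\partial\Omega=\mathcal D(\Lambda,R)$ for every $R$, with $\Lambda=\Lambda(n,M)$. We first show that
$$\mathcal S^k_{\epsilon,r}\subset\mathcal T^k_{c\epsilon^2}(2r,1).\tag{6.2}$$

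Suppose $w=w_{x,2s}$ and $\|w-P\|<\eta\le c_0$, with $P\in\mathcal P_{k+1}$. By Lemma 2.1 and (2.3), $w-P$ is bounded in $L^\infty(B_{1/2})$ and in $W^{1,2}(B_{1/2})$. The trace inequality $\|f\|_{L^2(\partial B)}^2\le C\|f\|_{L^2(B)}\|f\|_{W^{1,2}(B)}$ then gives
$$\int_{B_{1/2}}|w-P|^2+\int_{\partial B_{1/2}}|w-P|^2\le C\eta^{1/2}.$$
The function $v(x+2s\,\cdot)$ is a positive multiple of $\tilde w=b^+w_+-b^-w_-$, where $b^\pm>0$ and $\max b^\pm=1$. Put $\tilde P=b^+P_+-b^-P_-$. Then $|\tilde w-\tilde P|\le|w-P|$, and $\|\tilde P\|_{L^2(\partial B_{1/2})}\approx1$ by (2.3). Normalizing, we find that $v$ is $(k+1,C\eta^{1/2},s,x)$-symmetric if $\eta$ is small. This proves (6.2).

**(a) and (b).** Part (a) follows from (6.1) and (6.2) with $R=1$. For (b), take the largest $R\le1$ with $K\Gamma^2R^{2\alpha}\le2\alpha$. The exponential in (6.1) is then at most $\exp(1)$, and $KR^{-n}$ is bounded by a power of $(1+\Gamma)/\epsilon$. In both parts the range $r>R/2$ is trivial.

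**(c).** We claim that there is $\eta_2(n,M)>0$ such that every $P\in\mathcal P_{n-2}$ with $\|w_{x,s}-P\|<\eta_2$ is linear. The argument is the connectivity argument of [BET1, Mc].

If the claim fails, then by (2.3) some sequence of such rescalings $w_i$ converges in $L^1(B_{1/2})$ to a polynomial which, after a rotation, is $P=b\operatorname{Re}(\xi_1+i\xi_2)^d$ with $b>0$ and $2\le d\le D$. The $w_i$ are uniformly Hölder continuous, so the convergence is uniform.

Take two points of the same small modulus on the central rays of different components of $\{P>0\}$. For large $i$, the Harnack chain condition joins them by a curve in $B_{1/2}$ on which $w_i$ is bounded below by a positive constant independent of $i$. But $P$ vanishes somewhere on each such curve. This contradiction proves the claim.

Let $R=\frac12\sup\{s\le1:\theta(s)\le\tau_0\}$ and $\eta=\min(\eta_0,\eta_2)$. By the claim and Lemma 3.3,
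$$\mathrm{Sing}\cap B_{1/4}\subset\mathcal T^{n-3}_\eta(0,R).\tag{6.3}$$
Use (6.1) when $r\le R$ and the trivial bound when $r>R$. With $\rho=\max(r,R)$, the volume in (c) is at most $C(r/\rho)^3e^{C\Theta(r)}$. Since $\theta>\tau_0$ on $(2R,1]$, we have $\Theta(r)\ge\tau_0^2\log(1/(2\rho))$. So $\rho^{-3}\le Ce^{C\Theta(r)}$, which proves (c).

**(d).** This follows from (a), (c), (6.2), (6.3) and Theorem 3(b). ∎

### Proof of Theorem 4

The points where $\omega^+(B_s(x))=o(s^n)$ form an $\omega^+$-null set, so $\omega^\pm(Z)=0$.

Fix $x_0\in\Sigma\setminus Z$, and multiply $u^+$ by a constant so that $h(x_0)=1$. Put $v=u^+-u^-$ and $m(x,s)=\operatorname{avg}_{B_s(x)}v^2$. We have $\omega^+(B_s(x_0))\le Cs^{n-2}m(x_0,2s)^{1/2}$. Since $x_0\notin Z$, there is therefore an integer $N\ge1$ such that
$$m(x,2s)<2^{2N+1}m(x,s)\tag{6.4}$$
holds at $x=x_0$ for arbitrarily small $s$.

We use a three-ball argument of the kind introduced by L. Simon. There is $\delta(n,N)>0$ such that, if $|h-1|\le\delta$ on $\Sigma\cap B_{2s}(x)$, then (6.4) at scale $s$ implies (6.4) at scale $s/2$.

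Suppose not, and rescale a sequence of counterexamples so that $s=1$ and $m(1)=1$. Their positive and negative parts are subharmonic and bounded in $L^2(B_2)$. So they are bounded in $W^{1,2}_{\rm loc}$, and their Laplacians have locally bounded mass. Since $\Delta v=(1-h)\omega^+$, a subsequence converges in $L^2_{\rm loc}(B_2)$ to a harmonic function with
$$m(1)=1,\qquad m(2)\le2^{2N+1},\qquad m(\tfrac12)\le2^{-2N-1}.$$
For a harmonic function, $m(s)=\sum_dA_ds^{2d}$ with $A_d\ge0$. Equality must hold in the Cauchy–Schwarz inequality $m(1)^2\le m(2)m(\frac12)$. So only one term is present, and $4^d=2^{2N+1}$. This is impossible.

Choose a small $s_0$ at which (6.4) holds for $x_0$. It then holds for all $x$ near $x_0$, and propagates to all scales $2^{-j}s_0$. Thus $m(x,\cdot)$ is doubling at small scales, uniformly for $x$ near $x_0$. By subharmonicity of $|v|$, so is the spherical mean $U^++U^-$.

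For $x\in\Sigma$, (2.1) gives $U^+\approx U^-$, so each of them is doubling. By (2.2), so are $\omega^\pm$. Hence a neighborhood of $x_0$ in $\Sigma$ lies in some $\mathcal D(\Lambda,R)$. That set is disjoint from $Z$, and the first assertions follow.

Under the square-Dini hypothesis, choose $R$ small. Then $A\subset\mathcal T^{n-1}_{c_0}(0,R)$ by (2.3), and $A\cap\mathrm{Sing}\subset\mathcal T^{n-2}_{\eta_0}(0,R)$ by Lemma 3.3. Apply (6.1) and Theorem 3(b). ∎

## 7. Proof of Theorem 2

We work in $\mathbb R^4$ and take a product with $\mathbb R^{n-4}$ at the end. The idea of deforming Szulkin's cone quasiconformally, while keeping a symmetry that exchanges the two sides, comes from [BET3]. Here we bend the axis of the cone into a snowflake curve, using a map modeled on the Ahlfors–Weill and Becker extensions.

The notation of this section is independent of Sections 2–6. Constants $C,c$ are absolute. Those implicit in $\lesssim$ may depend on $\theta$. The hypothesis on $\theta$ gives $s^\alpha\lesssim\theta(s^a)$ on $(0,1]$ for any fixed $a,\alpha>0$.

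Write $X=(t,y)\in\mathbb R\times\mathbb R^3$. Szulkin's polynomial [Sz] is
$$p(y)=y_2^3-3y_2y_1^2+y_3^3-\tfrac32(y_1^2+y_2^2)y_3 .$$
It is harmonic, $\nabla p\ne0$ off the origin, and $G^\pm=\mathbb R\times\{\pm p>0\}$ are complementary NTA domains; see [BET3, §2]. The isometry $\iota(t,y)=(t,y_1,-y_2,-y_3)$ satisfies $p\circ\iota=-p$.

### Step 1: the deformation

Let $\kappa>0$ be a small absolute constant, and put $b_j=\kappa\theta(2^{-32j})$. On the upper half-plane define
$$g(\zeta)=\sum_{j\ge1}b_je^{i2^j\zeta},\qquad F'=e^g .$$
Let $\vartheta(s)$ be the supremum of $(\operatorname{Im}\zeta)^l|g^{(l)}(\zeta)|$ over $l=1,2,3$ and $0<\operatorname{Im}\zeta\le s$. Summing the series, and splitting it at $2^j=s^{-1/2}$ for the second bound, we get
$$\vartheta\le C\kappa,\qquad\vartheta(s)\le C\big(s^{1/2}+\theta(s^{16})\big)\lesssim\theta(s^{16})\quad(s\le1).\tag{7.1}$$
Also $|g(t+is)|\le C\kappa\log(2+1/s)$. So $|F'(t+is)|\approx1$ for $s\ge1$, and
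$$cs^{1/4}\le|F'(t+is)|\le Cs^{-1/4}\qquad(s\le1).$$
Thus $F$ extends continuously to $\mathbb R$, where it is locally $\frac34$-Hölder. Normalize $F(0)=0$. With $s=|y|$ and $\zeta=t+is$, put
$$\Phi(t,y)=\big(F(\zeta)+i(y_1-s)F'(\zeta),\ |F'(\zeta)|y_2,\ |F'(\zeta)|y_3\big)\in\mathbb C\times\mathbb R^2,$$
and $\Phi(t,0)=(F(t),0,0)$. This map is continuous and commutes with $\iota$. Off the axis, its components have differentials
$$F'\,[dt+i\,dy_1+i(y_1-s)g'\,d\zeta],\qquad|F'|\,[dy_l+y_l\operatorname{Re}(g'\,d\zeta)]\quad(l=2,3).$$
Hence, with a rotation $O$ depending on the point,
$$D\Phi=|F'(\zeta)|\,O\,(I+\mathcal E),\qquad s^l|\nabla^l\mathcal E|\le C\vartheta(s)\quad(l=0,1,2).\tag{7.2}$$

To see that $\Phi$ is a homeomorphism, replace $s$ by $(|y|^2+\nu^2)^{1/2}$. The resulting map $\Phi_\nu$ is smooth, its differential has the form (7.2) with $|\mathcal E|\le C\kappa$, and $(D\Phi_\nu)^{-1}$ is bounded. By Hadamard's global inverse function theorem, it is a diffeomorphism of $\mathbb R^4$. It is $2$-quasiconformal for small $\kappa$.

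As $\nu\to0$, $\Phi_\nu\to\Phi$ locally uniformly. A nonconstant limit of such maps is a $2$-quasiconformal homeomorphism of $\mathbb R^4$ [V], and hence is quasisymmetric. Such maps preserve NTA domains quantitatively [JK]. So $\Omega^\pm=\Phi(G^\pm)$ are complementary NTA domains with absolute constants.

For $X=(t,y)$ and $\rho=|X-X'|$ we have
$$|\Phi(X)-\Phi(X')|\approx\rho\,|F'(t+i(|y|+\rho))|\ge c\min(\rho^{5/4},1).\tag{7.3}$$
For $\rho\le|y|/2$ this follows by integrating (7.2), since $g$ oscillates by at most $C\kappa$ along the segment. Otherwise take $X''=(t,y'')$ with $|X''-X|=\rho$ and $|y''|=|y|+\rho$. Quasisymmetry compares the left side with an increment of length $\rho/2$ at $X''$, to which the first case applies.

Let $\gamma=\Phi(\mathbb R\times\{0\})$. The boundary $\partial\Omega$ is smooth off $\gamma$. At $Q=(t,0)$ consider the maps
$$\frac{\Phi(Q+\rho\,\cdot)-\Phi(Q)}{\rho\,|F'(t+i\rho)|}.$$
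They are precompact by quasisymmetry. Since $\vartheta(0+)=0$, we have $g(t+\rho\zeta)-g(t+i\rho)\to0$ locally uniformly as $\rho\to0$. By (7.2), every limit of these maps is a rotation. So at points of $\gamma$, the blow-ups of $\partial\Omega$ are rotations of $\partial G^+$, and those of $\gamma$ are lines. Thus $\mathrm{Sing}=\gamma$.

### Step 2: the Green function

Let $u^+$ be the Green function of $\Omega^+$ with pole at infinity. We may take $u^-=u^+\circ\iota$. Put $U=u^+\circ\Phi$. For $Q$ on the axis write
$$G_\rho=G^+\cap B_\rho(Q),\qquad m(\rho)=\sup_{G_\rho}U,\qquad E(\rho)=\min_{A\in\mathbb R}\ \sup_{G_\rho}\frac{|U-Ap|}{m(\rho)}\le1 .$$
The Carleson estimate and Harnack's inequality in $\Omega^+$, together with quasisymmetry, give $m(2\rho)\le Cm(\rho)$.

In $G^+$ the function $U$ solves
$$\operatorname{div}\big(|F'|^2\det(I+\mathcal E)(I+\mathcal E)^{-1}(I+\mathcal E)^{-T}\nabla U\big)=0 .$$
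By (7.2), this has the form $\Delta U=\mathbf a:D^2U+\mathbf b\cdot\nabla U$, where
$$|\mathbf a|+s|\nabla\mathbf a|+s|\mathbf b|+s^2|\nabla\mathbf b|\le C\vartheta(s).$$
In each ball $B_{s/2}(X)$, the boundary $\partial G^+$ is uniformly smooth after rescaling. Schauder estimates up to the boundary give, in $G_\rho$,
$$s|\nabla U|+s^2|D^2U|\le Cm(\rho),\qquad|\Delta U|\le C\vartheta(\rho)m(\rho)s^{-2}.\tag{7.4}$$

Let $H$ be the harmonic function in $G_\rho$ with boundary values $U$. Let $\phi\ge0$ solve $\Delta_{S^2}\phi=-1$ in $S^2\cap\{p>0\}$ with zero boundary values. The function $\phi(y/|y|)$ is bounded and has Laplacian $-s^{-2}$. Using it as a barrier gives
$$|U-H|\le C\vartheta(\rho)m(\rho)\quad\text{in }G_\rho .\tag{7.5}$$

The boundary Harnack principle for $H$ and $p$, the doubling of $m$, and (7.5) give, for small $\lambda$,
$$m(\lambda\rho)\ge(c\lambda^3-C\kappa)m(\rho).$$
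Next let $f\in C(\overline{G_\rho})$ be harmonic and vanish on $\partial G^+$. Hölder continuity of quotients gives an absolute $\alpha_0>0$ such that
$$\min_A\sup_{G_{\lambda\rho}}|f-Ap|\le C\lambda^{3+\alpha_0}\sup_{G_\rho}|f| .$$
For signed $f$, this follows by splitting the boundary values into positive and negative parts.

Apply this estimate to $f=H-Ap$, with $A$ optimal for $E(\rho)$. By (7.5),
$$E(\lambda\rho)\,m(\lambda\rho)\le\big(C\lambda^{3+\alpha_0}E(\rho)+C\vartheta(\rho)\big)m(\rho).$$
Fix $\lambda$ small and then take $\kappa$ small. We obtain $E(\lambda\rho)\le\frac12E(\rho)+C\vartheta(\rho)$ for all $\rho>0$. Iterate this from arbitrarily large scales, and also from scale $\sqrt\rho$. With (7.1), this gives
$$E\le C\kappa,\qquad E(\rho)\le C\rho^c+C\vartheta(\sqrt\rho)\lesssim\theta(\rho^8)\quad(\rho\le1).\tag{7.6}$$

### Step 3: the modulus of $\log h$

The curve $\gamma$ has Hausdorff dimension at most $\frac43$. Locally $\omega^\pm(B_r)=O(r^2)$, since $u^\pm$ are locally bounded. So $\omega^\pm(\gamma)=0$. Off $\gamma$ we have $d\omega^\pm=|\nabla u^\pm|\,d\mathcal H^3$, with positive densities. The two measures are therefore mutually absolutely continuous.

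For $X=(t,y)\in\partial G^+$ with $s=|y|>0$, put
$$\Psi(X)=|(I+\mathcal E)^{-T}\nabla U|(X)=|F'(\zeta)|\,|\nabla u^+|(\Phi(X)).$$
The points $X$ and $\iota X$ have the same $\zeta$. Hence
$$\psi(X):=\log h(\Phi(X))=\log\Psi(\iota X)-\log\Psi(X).$$

Take $Q=(t,0)$, let $A$ be optimal for $E(2s)$, and put $\varepsilon=E(2s)+\vartheta(2s)\le C\kappa$. Then $As^3\approx m(2s)$ and $|\nabla p(y)|\approx s^2$. By (7.4), the boundary gradient estimate for $U-Ap$ in $G^+\cap B_{s/2}(X)$ gives
$$\Psi(X)=A|\nabla p(y)|\,(1+O(\varepsilon)).$$
The same formula holds at $\iota X$, with the same $A$ and the same value of $|\nabla p|$. Therefore $\psi$ is bounded, and by (7.6)
$$|\psi(X)|\lesssim\theta((2s)^8)\qquad(s\le\tfrac12).\tag{7.7}$$
Set $\psi=0$ on the axis. Since $\Psi(X)\approx m(2s)/s$, estimates (7.2) and (7.4) also give
$$|\psi(X)-\psi(X')|\le C|X-X'|/s\qquad\text{if }|X-X'|\le cs .\tag{7.8}$$

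Let $X,X'\in\partial G^+$, with $\rho=|X-X'|$ small. If $s\ge\sqrt\rho$, use (7.8). Otherwise use (7.7) at both points. In both cases
$$|\psi(X)-\psi(X')|\lesssim\sqrt\rho+\theta\big((4\sqrt\rho)^8\big)\lesssim\theta(\rho^2).$$
By (7.3) and the boundedness of $\psi$, the function $\log h$ has modulus of continuity $\lesssim\theta$. Since $\rho^2=o(\rho^{5/4})$, this remains true after any fixed dilation of the domains.

### Step 4: the size of $\gamma$

As a power series in $e^{i\zeta}$, the function $e^{g/2}$ has nonnegative coefficients. They dominate those of $\prod_j(1+\frac12b_je^{i2^j\zeta})$, whose terms have distinct frequencies. By Parseval's identity,
$$\frac1{2\pi}\int_0^{2\pi}|F'(t+is)|\,dt\ge\prod_j\Big(1+\tfrac14b_j^2e^{-2^{j+1}s}\Big)\ge\exp\Big(c\sum_{2^j\le1/s}b_j^2\Big)\ge c\,e^{c\Theta(s^2)} .$$

For small $r$, take $s=2\pi/N\in[\sqrt r/2,\sqrt r]$ with $N$ an integer. For $0\le l<N$ put $\ell_l=s|F'(ls+is)|$. Since $s|g'(t+is)|\le C$, the last display gives $\sum_l\ell_l\ge ce^{c\Theta(r)}$. Also $\ell_l\ge cs^{5/4}\gg r$.

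By (7.3), the disjoint sets $\Phi(B_{s/2}(ls,0))$ contain balls of radius $c\ell_l$ centered on $\gamma$. The concentric balls of half that radius contain subarcs of $\gamma_0=\Phi([-\pi,3\pi]\times\{0\})$ of diameter comparable to $\ell_l$. Hence
$$|B_r(\gamma_0)|\ge cr^3\sum_l\ell_l\ge cr^3e^{c\Theta(r)},\qquad\mathcal H^1(\gamma_0)\ge ce^{c\Theta(r)} .$$
Dilate so that $\gamma_0\subset B_{1/8}$, and take the product with $\mathbb R^{n-4}$. The products are NTA domains, their Green functions do not depend on the new variables, and $\mathrm{Sing}=\gamma\times\mathbb R^{n-4}$. This proves the volume bound. It also gives $\mathcal H^{n-3}(\mathrm{Sing}\cap B_{1/4})=\infty$ when $\Theta(0)=\infty$.

### Step 5: unrectifiability

Suppose $\Theta(0)=\infty$, so that $\sum b_j^2=\infty$. We use two classical results.

- A lacunary series that is Abel summable on a set of positive measure has square-summable coefficients (Zygmund [Z, Chapter V, §6]).
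- A conformal map onto a Jordan domain has a finite nonzero angular derivative at almost every preimage of a cone point. On the set of cone points, harmonic measure and $\mathcal H^1$ have the same null sets (McMillan; see [GM, Chapter VI]).

By the first result, $F'=e^g$ has a finite nonzero vertical limit almost nowhere. Since $\Phi(t,y_1,0,0)=(F(t+iy_1),0,0)$ for $y_1\ge0$, the map $F$ is conformal onto a Jordan domain of the Riemann sphere bounded by $\gamma\cup\{\infty\}$. By Step 1, the blow-ups of this domain at points of $\gamma$ are half-planes. So any point where $\gamma$ has a unique blow-up is a cone point. By the second result, the set $Y$ of such points has $\mathcal H^1(Y)=0$.

Suppose an $(n-3)$-dimensional $C^1$ manifold meets $\mathrm{Sing}$ in a set of positive measure. At each density point of the intersection, the tangent plane of the manifold lies in every blow-up of $\mathrm{Sing}$. These blow-ups are $(n-3)$-planes, so they all coincide. Hence the density points lie in $Y\times\mathbb R^{n-4}$, which is $\mathcal H^{n-3}$-null. This contradiction completes the proof. ∎
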